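# The Optimal Dependence on the Number of Buffers for Buffer Management in Multi-Queue Switches

Claude

*Autonomous unpublished manuscript*

In the online packet buffering problem, a switch forwards unit-value packets from $m$ input buffers, each of size $B$, to a single output port, and tries to maximize its throughput. Bienkowski proved that every fractional or randomized algorithm has competitive ratio at least $e/(e-1)-O(1/\log\log m)$. This matches the known algorithms as $m\to\infty$.

We determine the distance between the optimal ratio and $e/(e-1)$ up to a factor polylogarithmic in $m$. If $m=(ek)^k$, then for every $B$, in both the fractional and the randomized model, the optimal ratio is
$$\frac{e}{e-1}-k^{-\sqrt k+O(1)}\;=\;\frac{e}{e-1}-\exp\Big(-(1+o(1))\sqrt{\ln m\,\ln\ln m}\Big).$$
The lower bound comes from a new choice of recursive injection patterns. The upper bound is attained by a variant of the algorithm RANDOM SCHEDULE.

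## 1 Introduction

We consider *the packet buffering problem*, also known as the unweighted FIFO variant of buffer management. A switch has $m$ input ports and one output port, and each input port has a buffer for $B$ packets. All packets have the same size and value.

At each integer time $t\ge0$, some packets arrive at the buffers, and those that do not fit are lost. In the following step, the switch may transmit one packet from one buffer. An *online* algorithm chooses this buffer without knowing future arrivals. Its *competitive ratio* is the supremum, over all inputs, of the optimal offline throughput divided by its own (expected) throughput.

For randomized algorithms, the best ratio tends to $e/(e-1)\approx1.582$ as $m$ grows. Any particular switch has a fixed number of ports, and so we ask how the best ratio depends on $m$. We call the difference between $e/(e-1)$ and the best ratio the *gap*.

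### 1.1 Previous Work

The problem has been studied for deterministic, randomized and fractional algorithms. A fractional algorithm may split a transmission among several buffers, and it can simulate any randomized algorithm.

Azar and Richter [AR05] gave the randomized algorithm RANDOM SCHEDULE, with ratio $e/(e-1)+o(1)$. Azar and Litichevskey [AL06] gave a fractional $e/(e-1)$-competitive algorithm. Both results reduce the problem to online bipartite matching, where a time step is adjacent to the last $B$ packets of each buffer. Online vertices then have degree at most $mB$, so the analyses of fractional matching with bounded degrees [BJN07, NK13] give a fractional gap of $\Omega(1/(mB))$. This bound vanishes for large buffers. For $m=2$, Bienkowski and Mądry [BM08] attained the optimal randomized ratio $16/13$ for every $B$.

Albers and Schmidt [AS05] proved a lower bound of $1.4659$ for randomized algorithms and large $m$, and a lower bound of $e/(e-1)$ for deterministic algorithms when $m\gg B$. The work closest to ours is that of Bienkowski [Bie14]. He showed that the fractional and randomized gaps are $O(1/\log\log m)$ for every $B$. He left open what the best ratio is for finite $m$, and whether the two models are equivalent. We know of no later improvement of his bound.

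### 1.2 Related Work

RANDOM SCHEDULE is based on the algorithm RANKING of Karp, Vazirani and Vazirani [KVV90]. We build on the analysis of RANKING by Devanur, Jain and Kleinberg [DJK13]. In our matching instances, the neighbors of each offline vertex form an interval of time. Feng et al. [FTWW26] study the case where the neighborhoods of online vertices are intervals. For variants of buffer management with packet values or deadlines, see the survey by Goldwasser [Gol10].

### 1.3 Our Contribution

Throughout the paper, $k$ is the real number defined by $(ek)^k=m$, so $k\sim\ln m/\ln\ln m$. Our main result (Theorem 14) is that the fractional and the randomized gap are both
$$k^{-\sqrt k+O(1)},$$
with an absolute constant in the exponent. In particular, this constant does not depend on $B$. The result has several consequences (see also Table 1).

- The error term $O(1/\log\log m)$ of [Bie14] drops to $\exp(-(1+o(1))\sqrt{\ln m\ln\ln m})$, and this is optimal. The number of buffers needed to force the ratio $e/(e-1)-\varepsilon$ is therefore $\exp\big((\tfrac12+o(1))\ln^2(1/\varepsilon)/\ln\ln(1/\varepsilon)\big)$. The bound of [Bie14] is doubly exponential in $1/\varepsilon$.
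- For every fixed $m$, a randomized algorithm beats $e/(e-1)$ by an amount independent of $B$ (Theorem 13).
- The fractional and randomized gaps differ by at most a factor polylogarithmic in $m$. So do the gaps for different values of $B$.
- The same formula holds for deterministic algorithms once $B$ exceeds a threshold of order $m^{o(1)}$ (Corollary 15).

| | Fractional model | Standard model, randomized alg. |
|---|---|---|
| Previous upper bound | $\frac e{e-1}-\Omega(\frac1{mB})$ [AL06, BJN07] | $\frac e{e-1}+o(1)$ [AR05] |
| Previous lower bound | $\frac e{e-1}-O(\frac1{\log\log m})$ [Bie14] | $\frac e{e-1}-O(\frac1{\log\log m})$ [Bie14] |
| This paper, both bounds | $\frac e{e-1}-k^{-\sqrt k+O(1)}$ | $\frac e{e-1}-k^{-\sqrt k+O(1)}$ |

Table 1: Competitive ratios for $m=(ek)^k$ buffers of arbitrary size $B$.

We do not determine the polylogarithmic factor. The exact ratio for a given $m\ge3$, and the exact equality of the two models, also remain open.

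### 1.4 Used Techniques

From [Bie14] we take the idea of delayed injections: the adversary waits, refills a batch of buffers at once, and then attacks this batch recursively. In [Bie14], a set of $n$ buffers always uses batches of size $\sqrt n$, which limits the depth of the recursion to $\log\log m$. Our batches are much larger, and their size changes as the attack proceeds. We measure a strategy by a single number, its *deficit*. Using batches of size $\delta n$ costs about $\delta$ per refilled buffer, and we balance this cost against the deficit per buffer of the recursive call.

The upper bound shows that every nearly worst-case input has the same recursive structure. The primal-dual analysis of RANKING leaves a nonnegative *slack* in each step. If the total slack is small, then large busy periods give rise to many smaller ones. Repeating this argument leads to periods with at most $B$ arrivals. No packet can both arrive and expire in such a period, and this creates slack.

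One identity, equation (1) below, governs both arguments, which is why the bounds match.

## 2 The Model

*Step $t$* is the time interval $(t,t+1)$, and it follows the arrivals at time $t$. Inputs are finite, and after the last arrival an algorithm may empty its buffers. OPT denotes an optimal offline algorithm. Randomized algorithms face an oblivious adversary. We write $R_{\rm det}(m,B)$ and $R_{\rm rand}(m,B)$ for the infima of the competitive ratios of deterministic and of randomized algorithms.

### 2.1 The Fractional Model

A fractional algorithm is deterministic. In one step, it may transmit any amounts from the buffers, provided that their sum is at most $1$. The amount stored in a buffer is its *load*, and load in excess of $B$ is lost. The input and OPT remain integral. We denote the optimal ratio in this model by $R_{\rm frac}(m,B)$.

In Section 6 we use two known reductions, both of which preserve $m$ and $B$.

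- **(R1)** A $c$-competitive randomized algorithm yields a $c$-competitive fractional algorithm [Bie14, Lemma 13].
- **(R2)** A $c$-competitive fractional algorithm yields a $c\,(1+\lfloor H_m+1\rfloor/B)$-competitive deterministic algorithm, where $H_m$ is the $m$-th harmonic number [AL06].

## 3 Basic Building Blocks

Let $\gamma_0=1$ and $\gamma_q=\prod_{r=1}^q\big(\frac2{r+1}\big)^r$. For an integer $r\ge1$ and reals $n>0$ and $x\in[0,1]$, define
$$g_r(n,x)=\Big(\frac{\gamma_r}{n}\Big)^{1/r}x^{(r+1)/2},\qquad h_r(n,x)=\frac{\partial g_r}{\partial x}(n,x)=\Big(\frac{\gamma_{r-1}}{n}\Big)^{1/r}x^{(r-1)/2}.$$
Both functions are nonincreasing in $n$ and nondecreasing in $x$. Moreover, $h_1(n,x)=1/n$, and $h_r(n,x)\le1$ for $n\ge1$. Since $h_{r+1}(n,x)^{r+1}=\gamma_r\,x^{r(r+1)/2}/n$, for $x>0$ we have
$$g_r\big(n\cdot h_{r+1}(n,x),\,x\big)=h_{r+1}(n,x).\tag{1}$$

We will compare the gap with the quantity
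$$\Gamma(m)=\sup_{q\ge1}g_q(m,1)=\sup_{q\ge1}\,(\gamma_q/m)^{1/q}.$$

**Lemma 1.** *As $m\to\infty$, both $\Gamma(m)$ and $g_{\lceil2\sqrt k\rceil}(m,1)$ are $k^{-\sqrt k+O(1)}$.*

*Proof.* Comparing a sum with an integral gives
$$-\ln\gamma_q=\sum_{r=1}^q r\ln\frac{r+1}2=\frac{q^2}2\Big(\ln\frac q2-\frac12\Big)+O(q\ln(q+1)).\tag{2}$$
Hence $-\ln g_q(m,1)=\psi(q)+O(\ln(q+1))$, where
$$\psi(q)=\frac{\ln m}q+\frac q2\Big(\ln\frac q2-\frac12\Big).$$
The function $\psi$ is convex. As $\ln m=k(1+\ln k)$, its derivative vanishes at $2\sqrt k$, and its minimum is $\psi(2\sqrt k)=\sqrt k\ln k$. Rounding $2\sqrt k$ up changes $\psi$ by $O(\ln k)$. For $q\le k$, the error term is $O(\ln k)$. For $q>k$ and large $m$, we have $-\ln g_q(m,1)\ge q>\sqrt k\ln k$. The lemma follows. □

## 4 Lower Bound Construction

In this section, load is measured in units of $B$ packets and time in units of $B$ steps. Thus a buffer has capacity $1$, and an algorithm transmits load at most $1$ per unit of time.

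### 4.1 Routines and Their Deficits

We use the actions of [Bie14]. Let $A$ be a set of buffers and $1\le a\le|A|$ an integer. In the *action* $(A,a)$, the adversary waits for $a$ units of time. It then injects one unit of load into each of the $a$ most loaded buffers of $A$. These buffers become full, and the algorithm loses exactly the load they held.

A *routine for $n$ buffers* starts with a set $A$ of $n$ full buffers and executes finitely many actions on subsets of $A$. The subsets may depend on the algorithm, but the numbers $a$ are fixed in advance. Their sum $\ell$ is the *length* of the routine. It equals both the elapsed time and the injected load.

A routine *forces loss $X$* if every fractional algorithm loses load at least $X$ during the routine, whatever the state of the other buffers. Let
$$v(\beta)=\int_0^\beta xe^x\,dx=(\beta-1)e^\beta+1.$$
For $\beta\in[0,1]$, we have $v(\beta)=\beta^2\int_0^1ue^{\beta u}\,du\le\beta^2$.

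**Definition 2.** *A routine for $n$ buffers of length $\ell$ has* deficit at most $f$ at level $\beta\in[0,1]$ *if it forces a loss $X$ such that $e^\beta X-\ell\ge n\,v(\beta)-f$.*

The empty routine has deficit at most $n\beta^2$ at level $\beta$. We obtain better routines by composition.

**Lemma 3.** *Let $1\le a<n$ be integers, define $\delta$ by $e^{-\delta}=1-a/n$, and let $\delta\le\beta\le1$. Suppose that some routine for $n$ buffers has deficit at most $f_1$ at level $\beta-\delta$, and some routine for $a$ buffers has deficit at most $f_2$ at level $\beta$. Then some routine for $n$ buffers has deficit at most $f_1+f_2+\frac e2n\delta^2$ at level $\beta$.*

*Proof.* Let $\ell_1,\ell_2$ be the lengths of the two routines and $X_1,X_2$ the losses they force. Run the first routine on $A$, execute the action $(A,a)$, and run the second routine on the $a$ refilled buffers. The total length is $\ell=\ell_1+a+\ell_2$.

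Let $Y\ge X_1$ be the actual loss during the first routine. Just before the injection of the action $(A,a)$, the load in $A$ is at least $n+\ell_1-Y-(\ell_1+a)=n-Y-a$. At least an $a/n$ fraction of the load in $A$ is then lost. So the total loss is at least
$$Y+\frac an(n-Y-a)+X_2=e^{-\delta}(Y+a)+X_2\ \ge\ e^{-\delta}(X_1+a)+X_2=:X.$$
It follows that
$$\begin{aligned}e^\beta X-\ell&=(e^{\beta-\delta}X_1-\ell_1)+a(e^{\beta-\delta}-1)+(e^\beta X_2-\ell_2)\\&\ge n\,v(\beta-\delta)+a(e^{\beta-\delta}-1)+a\,v(\beta)-f_1-f_2\\&=n\,v(\beta)-e^{\beta-\delta}(n\delta-a)-f_1-f_2,\end{aligned}$$
where the last equality uses $(n-a)e^\beta=ne^{\beta-\delta}$. Finally, $n\delta-a=n(\delta-1+e^{-\delta})\le n\delta^2/2$. □

### 4.2 Bounding the Deficit

Let $Q=\lceil\ln m\rceil$ and $G(n,\beta)=\sum_{r=1}^Qg_r(n,\beta)$. We assume that $m$ is so large that $\gamma_Q\le m^{-Q}$, which is possible by (2). For $1\le n\le m$ and $\beta\in[0,1]$, this gives
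$$h_{Q+1}(n,\beta)\le(\gamma_Q/n)^{1/(Q+1)}\le1/n=h_1(n,\beta).\tag{3}$$

**Lemma 4.** *Let $C=32Q^3$. For every integer $1\le n\le m$ and every $\beta\in[0,1]$, some routine for $n$ buffers has deficit at most $Cn\,G(n,\beta)$ at level $\beta$.*

*Proof.* We use induction on the pair $(n,\lfloor n\beta\rfloor)$, ordered lexicographically. Let $D=\sum_{r=1}^Qh_r(n,\beta)$. Then $D\ge1/n$ and $\beta D\le Q\,G(n,\beta)$.

If $\beta\le32Q^2D$, the empty routine suffices, because $n\beta^2\le32Q^2n\beta D\le Cn\,G(n,\beta)$. This covers the cases $n=1$ and $n\beta<1$.

Otherwise $D<\beta/(32Q^2)$. Choose $a=\lceil2Dn\rceil\le3Dn<n$, and let $\delta=-\ln(1-a/n)$. Then
$$\frac1n\le\frac an\le\delta\le\frac{a/n}{1-a/n}\le4D\le\frac\beta{8Q^2}.$$
The inductive assumption therefore applies to $(n,\beta-\delta)$ and to $(a,\beta)$. For the first pair, the monotonicity of $h_r$ gives
$$G(n,\beta)-G(n,\beta-\delta)\ge\delta D\Big(1-\frac\delta\beta\Big)^Q\ge\delta D\Big(1-\frac1{8Q}\Big).$$
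For the second pair, (3) implies $\sum_{r=1}^Qh_{r+1}(n,\beta)\le D$. In particular, $a\ge2n\,h_{r+1}(n,\beta)$ for each $r\le Q$. By (1),
$$G(a,\beta)\le\sum_{r=1}^Q2^{-1/r}h_{r+1}(n,\beta)\le2^{-1/Q}D\le\Big(1-\frac1{2Q}\Big)D.$$
Using $a\le n\delta$ and $\delta\le4D$, Lemma 3 gives a routine with deficit at most
$$Cn\,G(n,\beta)+n\delta D\Big(-C\Big(1-\frac1{8Q}\Big)+C\Big(1-\frac1{2Q}\Big)+2e\Big).$$
The last bracket equals $2e-12Q^2$, which is negative. □

### 4.3 The Competitive Ratio

**Theorem 5.** *For all sufficiently large $m$, every $B$, and every fractional algorithm, there is an input on which the algorithm achieves at most a fraction $1-1/e+12\lceil\ln m\rceil^4\,\Gamma(m)$ of the optimal throughput.*

*Proof.* Fill all buffers at time $0$ and run the routine of Lemma 4 for $n=m$ and $\beta=1$. Its deficit is at most $f=32Q^4m\,\Gamma(m)$. Let $\ell$ be its length. As $v(1)=1$, it forces a loss $X\ge(m+\ell-f)/e$.

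During each action, an offline algorithm can empty exactly the buffers that are about to be refilled. Hence OPT loses nothing, and its throughput is $m+\ell$. The online algorithm transmits at most $m+\ell-X\le(1-1/e)(m+\ell)+f/e$. □

## 5 Upper Bound Construction

### 5.1 The Algorithm

Our algorithm, FILTERED SCHEDULE, runs RANDOM SCHEDULE [AR05] on a subset of the packets.

Call a set of packets *feasible* if the input consisting only of these packets can be served offline without loss. The algorithm examines the packets in order of arrival. It *selects* a packet if the set of selected packets remains feasible. This test needs no knowledge of the future.

Feasibility is a flow condition. Create a node of capacity $B$ for each buffer and time, and a node of capacity $1$ for each step. Connect each buffer node to the node of the same buffer at the next time and to the node of the current step. Connect the step nodes to a sink. Each packet supplies one unit of flow at its buffer and arrival time, and a set is feasible exactly when all its units can be routed to the sink. Such sets are the independent sets of a matroid, a gammoid (see [Oxl11]). So all maximal feasible sets have the same size. The selected set is maximal, and the set transmitted by OPT is feasible. Therefore the number $N$ of selected packets is at least the optimal throughput.

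From now on, "packet" and "arrival" refer only to selected packets. Let $a_j$ be the arrival time of packet $j$. The *successor* $j^+$ is the $B$-th packet after $j$ in the same buffer. Let $d_j=a_{j^+}$, or $d_j=\infty$ if $j$ has no successor. Packet $j$ is *live* in the steps of its *window* $I_j=[a_j,d_j)$. Each buffer has at most $B$ live packets in any step.

On arrival, packet $j$ receives an independent *rank* $\rho_j$, uniform in $(0,1)$. We ignore the null event that two ranks coincide. A packet is *available* if it is live and not yet marked. In each step, the algorithm *marks* the available packet of smallest rank, if there is one, and transmits from its buffer.

The real load of a buffer is always at least the number of its available packets. Indeed, this number never exceeds $B$, so arrivals preserve the inequality, and a transmission decreases both sides by one. Hence the throughput $T$ equals the number of marked packets.

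For the analysis, fix a lossless FIFO schedule of the selected packets, and let $o_j$ be the step in which it transmits $j$. The steps $o_j$ are distinct. Also $o_j\in I_j$, since otherwise a buffer would hold $B+1$ packets at time $d_j$.

### 5.2 Periods and Slack

For every integer $t$, let $y_t$ be the rank marked in step $t$, or $y_t=1$ if nothing is marked (in particular, for $t<0$). For $x\in(0,1]$, step $t$ is *$x$-high* if $y_t\ge x$. An *$x$-period* is an integer interval $(\sigma,\tau]$ between two consecutive $x$-high steps. Its *size* is the number of packets with arrival time in this interval, divided by $B$.

The *run without $j$* has the same windows and ranks, but packet $j$ is never available. For this run, we use the following notation.

- $y^j_t$ is the analogue of $y_t$, and $\theta_j=\max_{t\in I_j}y_t^j$.
- $P_j(x)$ is the $x$-period containing $a_j$.
- $\tau_j(x)$ is the last step of $P_j(x)$.
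- $n_j(x)$ is the size of $P_j(x)$, with $j$ itself counted.

None of these depends on $\rho_j$. The last three are nondecreasing in $x$. The next two lemmas are standard facts about RANKING [KVV90, DJK13], in the form that we need.

**Lemma 6.** *For every packet $j$, the following hold.*

1. *We have $y_t\le y_t^j$ for all $t$, with equality for $t<a_j$. Hence $P_j(x)$ is contained in the actual $x$-period containing $a_j$.*
2. *For each $x$, at most one step is $x$-high in the run without $j$ but not in the actual run.*
3. *If $\rho_j<\theta_j$, then $j$ is marked in step $\tau_j(\rho_j)$, and before this step both runs mark the same packets.*

*Proof.* Fix $x$. Let $U_t$ and $U_t'$ be the sets of available packets of rank below $x$ in the actual run and in the run without $j$. A step is $x$-high exactly when the corresponding set is empty. The sets agree before time $a_j$.

From time $a_j$ on, $U_t$ consists of $U'_t$ and at most one extra packet. Arrivals and expirations preserve this property, and so does removing the minimum from each nonempty set. This proves the first claim. If $U'_t=\emptyset\ne U_t$, then the extra packet is marked and the sets agree forever after. This proves the second claim.

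Finally, both runs mark the same packets until $j$ is marked. This happens in the first step $t\in I_j$ with $y_t^j>\rho_j$. □

Define the *slack* of step $t$ as $s_t=\theta_j-y_t$ if $t=o_j$ for some $j$, and as $s_t=1-y_t$ otherwise. It is nonnegative by Lemma 6. Let $S=\mathbf E\sum_ts_t$.

**Lemma 7.** $\mathbf E[T]\ge(1-1/e)N+S/e$.

*Proof.* We have $T=\sum_{j\text{ marked}}e^{\rho_j-1}+\sum_t(1-e^{y_t-1})$. By Lemma 6, packet $j$ contributes at least $\mathbf E[e^{\theta_j-1}]-1/e$ to the expectation of the first sum. Together with the term of step $o_j$, this gives
$$1-1/e+\mathbf E\big[e^{\theta_j-1}-e^{y_{o_j}-1}\big]\ge1-1/e+\mathbf E[s_{o_j}]/e.$$
Each remaining step contributes $1-e^{y_t-1}\ge s_t/e$. □

It remains to bound $S$ from below. We first show that small slack allows only few periods. Let $K(z)$ be the number of $z$-periods of positive size.

**Lemma 8.** *For $z\in(0,1]$, we have $\mathbf E[K(z)]\le10S/z^2$.*

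*Proof.* We claim that $\mathbf E[y_t^2]\le8\,\mathbf E[s_t]$ whenever some packet $p$ arrives at time $t$. Note that $y_t\le\rho_p$. If $t$ is not one of the steps $o_j$, then $\mathbf E[s_t]\ge1/2$, and the claim holds.

Suppose that $t=o_j$. Let $u=y_t^j$ and $w=\max\{y^j_{t'}:a_j\le t'<t\}$, with $w=0$ if $a_j=t$. If $w<\rho_j<u$, then $j$ is marked in step $t$, and $s_t\ge u-\rho_j$. Integrating over $\rho_j$ gives
$$\mathbf E[s_t]\ge\tfrac12\mathbf E\big[\max(u-w,0)^2\big].$$
Also $s_t\ge\max(w-\rho_p,0)$, and $w$ does not depend on $\rho_p$. Hence $\mathbf E[s_t]\ge\frac12\mathbf E[w^2]$. The claim now follows from $y_t^2\le u^2\le2w^2+2\max(u-w,0)^2$.

If no packet arrives at time $t+1$, then every packet live in step $t$ is live in step $t+1$. In that case $y_{t+1}\le y_t+s_t$, and so $y_{t+1}^2\le y_t^2+2s_t$.

Now take a $z$-period $(\sigma,\tau]$ of positive size, and let $t$ be its last arrival time. Then $z^2\le y_\tau^2\le y_t^2+2\sum_{t\le t'<\tau}s_{t'}$. Summing over these periods and taking expectations gives $z^2\,\mathbf E[K(z)]\le8S+2S$. □

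### 5.3 From Large Periods to Small Ones

If $t=o_i$ and $d_i<\infty$, let the *child size* $c_t$ be the size of the actual $y_t$-period containing $d_i$. For all other steps, let $c_t=\infty$. The next lemma turns steps of small child size into packets with small periods.

**Lemma 9.** *Let $z\in(0,1]$, and let $\varphi:(0,\infty]\to[0,\infty)$ be nonincreasing with $\varphi(\infty)=0$. For every choice of ranks,*
$$\sum_{t:\,y_t\ge z}\varphi(c_t)\le\sum_{j:\,\theta_j\ge z}\varphi(n_j(z)).$$

*Proof.* Let $t=o_i$ with $y_t\ge z$ and $d_i<\infty$. Let $P$ be the $z$-period containing $d_i$, and let $\tau$ be its last step. The size of $P$ is at most $c_t$.

The windows of $i^+,i^{++},\ldots$ partition $[d_i,\infty)$. Let $j$ be the packet of this chain whose window contains $\tau$. Then $a_j\in P$, and Lemma 6 gives $\theta_j\ge z$ and $n_j(z)\le c_t$.

The map $t\mapsto j$ is injective. Indeed, $I_i$ contains the $z$-high step $t$, while $[d_i,a_j)$ contains no $z$-high step. So $i$ is the latest predecessor of $j$ in its chain whose window contains a $z$-high step. □

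The next lemma is the main step. It goes in the opposite direction, from packets to steps, and shrinks the sizes by factors $\omega_j$ of our choice.

**Lemma 10.** *Let $0<\eta<1/4$ and $\eta\le z\le1-\eta$. For each packet $j$, let the weight $\omega_j\in[0,1]$ be a function of the ranks other than $\rho_j$, with $\omega_j=0$ unless $\theta_j\ge z+\eta$. Write $\nu_j=n_j(z+\eta)$. Say that $j$* succeeds *if $\nu_j>1$, $z<\rho_j<z+\eta$, and $j$ is marked in a step $t$ with $c_t\le\omega_j\nu_j$. Then*
$$\eta(1-4\eta)\,\mathbf E\sum_j\omega_j\ \le\ \mathbf E\sum_{j\text{ succeeds}}\omega_j+\frac{11S}{\eta^3}.$$

*Proof.* Let $\delta_j=\eta^2\omega_j$. Fix $j$ and the other ranks so that $\omega_j>0$, and write $\delta=\delta_j$. Suppose that $x=\rho_j$ lies in $(z,z+\eta)$, which has probability $\eta$. Then $j$ is marked in step $t=\tau_j(x)$. We distinguish four kinds of failure, where (b) and (c) are considered only if (a) does not occur:

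- (a) $x+2\delta>z+\eta$;
- (b) $n_j(x+2\delta)-n_j(x)>\omega_j\nu_j$;
- (c) $\tau_j(x+\delta)=\tau_j(x+2\delta)$;
- (d) $s_t\ge\delta$.

We first show that $j$ succeeds if no failure occurs. The steps $\tau_j(x+\delta)<\tau_j(x+2\delta)$ are both $(x+\delta)$-high in the run without $j$. By Lemma 6, one of them, say $t^*$, is $(x+\delta)$-high in the actual run. As $y_t=x$, we have $t^*>t$. The step $\sigma$ just before $P_j(x+2\delta)$ is also $(x+\delta)$-high in the actual run, because $\sigma<a_j$.

Since $s_t<\delta<1-x$, we have $t=o_i$ for a packet $i$ with $\theta_i<x+\delta$. The window $I_i$ contains $t$ but no $(x+\delta)$-high step. Therefore
$$\sigma<a_i\le t<d_i\le t^*.$$
So the $B+1$ packets from $i$ to $i^+$ all arrive in $P_j(x+2\delta)$, and $\nu_j>1$. Moreover, $t$ and $t^*$ are $x$-high, so the $x$-period containing $d_i$ lies in $(t,t^*]\subseteq P_j(x+2\delta)\setminus P_j(x)$. Hence $c_t\le n_j(x+2\delta)-n_j(x)\le\omega_j\nu_j$, and $j$ succeeds.

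We now bound the expected weight of the failures. Given the other ranks, (a) has probability $2\delta\le2\eta^2$. By monotonicity,
$$\int_z^{z+\eta-2\delta}\big(n_j(x+2\delta)-n_j(x)\big)\,dx\le2\delta\nu_j.$$
By Markov's inequality, (b) has probability at most $2\delta/\omega_j=2\eta^2$. Together, (a) and (b) have expected weight at most $4\eta^2\,\mathbf E\sum_j\omega_j$.

For (c), fix $u\in(z,z+\eta)$. Let $F_j(u)$ be the event that $\delta_j>0$, $u+\delta_j\le\theta_j$ and $\tau_j(u)=\tau_j(u+\delta_j)$. This event does not depend on $\rho_j$. If it occurs and $u<\rho_j<u+\delta_j$, then by Lemma 6 packet $j$ is marked in the last step of the actual $u$-period containing $a_j$. This happens for at most $K(u)$ packets. So by Lemma 8,
$$\sum_j\mathbf E\big[\delta_j\mathbf 1_{F_j(u)}\big]\le\mathbf E[K(u)]\le10S/\eta^2.$$
Failure (c) at rank $x$ implies $F_j(x+\delta_j)$. Hence the failures (c) have expected weight at most
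$$\int_z^{z+\eta}\sum_j\mathbf E\big[\omega_j\mathbf 1_{F_j(u)}\big]\,du\le\eta\cdot\frac1{\eta^2}\cdot\frac{10S}{\eta^2}=\frac{10S}{\eta^3}.$$

In case (d), we have $\omega_j\le s_t/\eta^2$. Each step marks at most one packet, so these failures have expected weight at most $S/\eta^2$. Subtracting all failures from $\eta\,\mathbf E\sum_j\omega_j$ proves the lemma. □

### 5.4 The Competitive Ratio

Fix an integer $q\ge2$, and let $L=(q+1)^2$ and $\eta=1/L$. Write $\hat n_j(x)=\max(n_j(x),1)$. Let $W_0=0$, and for $1\le r\le q$ define
$$W_r=\eta\sum_{l=r+2}^{L}\ \mathbf E\sum_{j:\,\theta_j\ge l\eta}h_r\big(\hat n_j(l\eta),\,(l-r-1)\eta\big).$$

**Lemma 11.** $W_q\le279\,(q+1)^9S$.

*Proof.* First apply Lemma 10 with $z=\eta$, taking $\omega_j=1$ if $\theta_j\ge2\eta$ and $n_j(2\eta)\le1$, and $\omega_j=0$ otherwise. No packet of positive weight succeeds, and $1-4\eta\ge5/9$. Hence $\mathbf E\sum_j\omega_j\le20S/\eta^4$. By Lemma 9,
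$$\mathbf E\,\big|\{t:y_t\ge2\eta,\ c_t\le1\}\big|\le20S/\eta^4.\tag{4}$$

Now fix $0\le r<q$. For each $l\in\{r+3,\ldots,L\}$, apply Lemma 10 with $z=(l-1)\eta$ and
$$\omega_j=\mathbf 1_{\theta_j\ge l\eta}\cdot h_{r+1}\big(\hat n_j(l\eta),\,(l-r-2)\eta\big).$$
Summing over $l$ shows that $(1-4\eta)W_{r+1}$ is at most $11S/\eta^4$ plus the expected total weight of the successes. A step $t$ accounts for at most one success, as it determines both the marked packet $j$ and the index $l$ with $(l-1)\eta<y_t<l\eta$.

By (4), the successes with $c_t\le1$ have expected weight at most $20S/\eta^4$. For $r=0$ there are no others, because then $\omega_j\nu_j\le1$.

For $r\ge1$, consider a success with $1<c_t\le\omega_j\nu_j$. Let $\xi=(l-r-2)\eta$. As $\nu_j>1$, we have $\omega_j=h_{r+1}(\nu_j,\xi)$. By (1) and monotonicity,
$$\omega_j=g_r(\omega_j\nu_j,\xi)\le g_r(c_t,\xi)=\int_0^\xi h_r(c_t,x)\,dx\le\eta\sum_{l'=r+2}^{l-1}h_r\big(c_t,(l'-r-1)\eta\big).$$
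Every index $l'$ in this sum satisfies $l'\eta\le y_t$. We sum over these successes, and for each $l'$ we apply Lemma 9 with $z=l'\eta$ and $\varphi(c)=h_r(\max(c,1),(l'-r-1)\eta)$. This bounds their expected weight by $W_r$. Altogether,
$$(1-4\eta)W_{r+1}\le W_r+31S/\eta^4.$$
Since $(1-4\eta)^q\ge1-4q/(q+1)^2\ge1/9$, we obtain $W_q\le9q\cdot31S/\eta^4$. □

The bound on the number of buffers is used only in the following lemma.

**Lemma 12.** *If $\mathbf E[T]\le0.7N$, then $W_q\ge N\,g_q(m,1)/35$.*

*Proof.* Call a packet *final* if its window contains a step in which nothing is marked. At least $N-T$ of the steps $o_j$ are of this kind, so at least $N-T$ packets are final.

A final packet $j$ has $\theta_j=1$, and it is live in the last step of the $1$-period containing $a_j$. Thus at most $mB$ final packets arrive in any one $1$-period. At most $N/(10mB)$ of the $1$-periods have size above $10m$. By Lemma 6, all but at most $N/10$ final packets satisfy $n_j(1)\le10m$. The expected number of packets with $\theta_j=1$ and $n_j(1)\le10m$ is therefore at least $N/5$.

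Each such packet contributes to the sum defining $W_q$ at least
$$\eta\sum_{l=q+2}^Lh_q\big(10m,(l-q-1)\eta\big)\ge g_q\Big(10m,1-\frac1{q+1}\Big)\ge\frac{g_q(m,1)}{2\sqrt{10}}\ge\frac{g_q(m,1)}7.\qquad\square$$

**Theorem 13.** *There is an absolute constant $c>0$ with the following property. For all $m$, $B$ and $q\ge2$, and on every input, FILTERED SCHEDULE achieves in expectation at least a fraction $1-1/e+c\,q^{-9}g_q(m,1)$ of the optimal throughput.*

*Proof.* The optimal throughput is at most $N$. If $\mathbf E[T]>0.7N$, the claim holds because $g_q(m,1)\le1$. Otherwise, Lemmas 11 and 12 give $S=\Omega(q^{-9}g_q(m,1)N)$, and Lemma 7 completes the proof. □

## 6 Fractional, Randomized and Deterministic Algorithms

**Theorem 14.** *There is an absolute constant $c_0$ such that for all sufficiently large $m=(ek)^k$ and every $B\ge1$,*
$$\frac e{e-1}-k^{-\sqrt k+c_0}\ \le\ R_{\rm frac}(m,B)\ \le\ R_{\rm rand}(m,B)\ \le\ \frac e{e-1}-k^{-\sqrt k-c_0}.$$
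*In particular, both ratios are $\frac e{e-1}-\exp\big(-(1+o(1))\sqrt{\ln m\ln\ln m}\big)$, uniformly in $B$.*

*Proof.* A fraction $1-1/e+\varepsilon$ of the optimal throughput corresponds to the ratio $e/(e-1)-\Theta(\varepsilon)$. The first inequality follows from Theorem 5 and Lemma 1, since $\ln m=k(1+\ln k)=k^{O(1)}$. The second is (R1). The third follows from Theorem 13 with $q=\lceil2\sqrt k\rceil$ and Lemma 1. Finally, $\sqrt k\ln k\sim\sqrt{\ln m\ln\ln m}$. □

**Corollary 15.** *There is an absolute constant $c_1$ such that for all sufficiently large $m=(ek)^k$ and all $B\ge k^{\sqrt k+c_1}$,*
$$R_{\rm det}(m,B)=\frac e{e-1}-k^{-\sqrt k+O(1)}.$$

*Proof.* Clearly $R_{\rm det}\ge R_{\rm rand}$. For the upper bound, apply (R1) and then (R2) to FILTERED SCHEDULE. The ratio increases by at most $2(H_m+1)/B$. For $c_1=c_0+2$ and large $m$, this is at most $\frac12k^{-\sqrt k-c_0}$. □

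## References

[AL06] Y. Azar and A. Litichevskey. Maximizing throughput in multi-queue switches. *Algorithmica* 45, 2006.

[AR05] Y. Azar and Y. Richter. Management of multi-queue switches in QoS networks. *Algorithmica* 43, 2005.

[AS05] S. Albers and M. Schmidt. On the performance of greedy algorithms in packet buffering. *SIAM Journal on Computing* 35, 2005.

[Bie14] M. Bienkowski. An optimal lower bound for buffer management in multi-queue switches. *Algorithmica* 68, 2014. Statement numbers refer to arXiv:1007.1535.

[BJN07] N. Buchbinder, K. Jain and J. Naor. Online primal-dual algorithms for maximizing ad-auctions revenue. *ESA*, 2007.

[BM08] M. Bienkowski and A. Mądry. Geometric aspects of online packet buffering: an optimal randomized algorithm for two buffers. *LATIN*, 2008.

[DJK13] N. R. Devanur, K. Jain and R. D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. *SODA*, 2013.

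[FTWW26] Y. Feng, Z. G. Tang, K. Wang and X. Wu. Online matching in convex bipartite graphs. arXiv:2609.05057, 2026.

[Gol10] M. H. Goldwasser. A survey of buffer management policies for packet switches. *SIGACT News* 41, 2010.

[KVV90] R. M. Karp, U. V. Vazirani and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[NK13] R. Niazadeh and R. D. Kleinberg. A unified approach to online allocation algorithms via randomized dual fitting. arXiv:1308.5444, 2013.

[Oxl11] J. Oxley. *Matroid Theory*, 2nd edition. Oxford University Press, 2011.
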